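\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{LP Integrality for Perturbation Resilient $k$-Center\\
and Related Problems via a Single Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chekuri and Gupta~\cite{CG} proved that on $2$-metric perturbation
resilient instances there is no integrality gap for the natural LP
relaxations of $k$-center, asymmetric $k$-center and $k$-center with
outliers. We give a short, self-contained proof of all three
statements. It has two parts.
\begin{itemize}
\item We use resilience for just one perturbation,
  $d'=\max\{d/2,\min\{d,R^*\}\}$, where $R^*$ is the optimal radius.
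  It makes all $2$-approximate solutions optimal simultaneously.
\item We obtain every structural fact that the LP analysis needs by
  exchanging one or two optimal centers for other points, working with
  the original distances.
\end{itemize}
\end{abstract}

\section{Introduction}
In the $k$-center problem one chooses $k$ of the input points as
centers so that the largest distance to a point from its nearest center
is as small as possible. The problem is NP-hard, and its natural LP
relaxation is not exact in the worst case. The integrality gap is $2$
for symmetric distances and $\Theta(\log^* k)$ for asymmetric
ones~\cite{Archer,Chuzhoy}.

Perturbation resilience, due to Bilu and Linial~\cite{BL} and brought
to clustering by Awasthi, Blum and Sheffet~\cite{ABS}, singles out the
instances whose optimal clustering survives a bounded distortion of the
distances. In the \emph{metric} version of Angelidakis, Makarychev and
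Makarychev~\cite{AMM}, it needs to survive only distortions that keep the
triangle inequality. Chekuri and Gupta~\cite{CG} showed that metric
resilience to a factor of $2$ removes the integrality gap, for
asymmetric distances as well as symmetric ones, and in the symmetric
case also when outliers are allowed.

Most of their proof goes into building perturbations. For each of
several structural properties they shorten a chosen set of edges, pass
to shortest path distances to restore the triangle inequality, and then
determine what this has done to the optimum and to the assignment of
points. This suggests the following question.

\begin{question}
Does a single explicit perturbation suffice to prove LP integrality?
\end{question}

\subsection{Our Results}
We show that it does, and reprove the three integrality theorems
of~\cite{CG} under the same hypotheses.

\begin{itemize}
\item The perturbation applies one nondecreasing function to all
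  distances. Such a function commutes with minima and maxima, so its
  effect on costs and on nearest centers is immediate. It yields one
  lemma (Lemma~\ref{lem:cover}), which is the only place where
  resilience is used. This replaces the five shortest path constructions
  in \cite[Sections~3--5]{CG} and the auxiliary lemmas supporting them.

\item For $k$-center and asymmetric $k$-center
  (Theorem~\ref{thm:main}), integrality follows from that lemma by two
  exchanges of centers and a count of the LP mass. One proof serves both
  problems.

\item For $k$-center with outliers (Theorem~\ref{thm:out}), the same
  lemma gives separation of the clusters and sparsity of the outliers.
  One inequality then finishes the proof, with no case distinction and
  no appeal to the theorem without outliers.
\end{itemize}

No outside result is used in the proofs. The dynamic program for
clustering with outliers in \cite[Section~6]{CG} is a separate
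contribution, which we do not revisit.

\subsection{Related Work}
\paragraph{Perturbation Resilience.}
Balcan, Haghtalab and White~\cite{BHW} proved that on an
$\alpha$-perturbation resilient instance, symmetric or not, every
$\alpha$-approximate set of $k$ centers induces the optimal clustering.
Balcan and White~\cite{BW} extended this to metric resilience through
shortest path completion. Lemma~\ref{lem:cover} is their theorem for
$\alpha=2$, extended to outliers and to sets of fewer than $k$ centers
(for the latter, compare \cite[Section~2.2]{CG}). The idea of cutting
distances down to the optimal radius is also theirs. Our change is to
cut all pairs at once, by a formula that needs no completion.
Bandyapadhyay~\cite{Ban} later used shortest path perturbations to
obtain separation properties for non-uniform $k$-center.

\paragraph{LP Integrality.}
Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} proved that convex
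relaxations of Max Cut and Minimum Multiway Cut are integral on
sufficiently stable instances. For $k$-center we keep the plan
of~\cite{CG}, which is to separate the clusters and then count LP mass.
The statements of Lemma~\ref{lem:asym}(a) and Lemma~\ref{lem:out} are
in~\cite{CG}, and the former goes back to~\cite{BHW}.
Lemma~\ref{lem:asym}(b) takes the place of the lemma on core points
in~\cite{CG}, and our two counting arguments are adapted from that
paper. The thesis of Angelidakis~\cite{Ang} also gives a robust LP-based
algorithm for metric perturbation resilient $k$-center. Our detailed
comparison is only with~\cite{CG}, whose proof is the only one of all
three statements that we know.

\medskip
\noindent{\bf Organization:} Section~\ref{sec:prelim} contains the
definitions, the perturbation and the main lemma.
Section~\ref{sec:kc} treats $k$-center and asymmetric $k$-center, and
Section~\ref{sec:out} treats outliers.

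\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions \& Notations}

\paragraph{Clustering.}
We describe the three problems together. An instance $(V,d,k,z)$ has a
set $V$ of $n$ points, integers $k\ge1$ and $z\ge0$ with $k+z\le n$, and
a distance $d:V\times V\to\mathbb{R}_{\ge0}$ satisfying $d(u,u)=0$ and
$d(u,v)\le d(u,w)+d(w,v)$. In \emph{asymmetric $k$-center} we have
$z=0$. In \emph{$k$-center with outliers} $d$ is symmetric. In
\emph{$k$-center} both conditions hold.

A \emph{solution} is a pair $(S,W)$ with $S\subseteq W\subseteq V$,
$|S|=k$ and $|W|=n-z$. The points of $S$ are its centers and those of
$V\setminus W$ are its outliers. Its cost is $\max_{v\in W}d(S,v)$,
where $d(S,v)=\min_{s\in S}d(s,v)$. A \emph{Voronoi partition} of
$(S,W)$ puts the $k$ centers in separate parts and assigns every other
$v\in W$ to a center $s$ minimizing $d(s,v)$, with ties broken in any
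way. An \emph{optimal clustering} is any Voronoi partition of a minimum
cost solution. Note that it determines the outliers.

\paragraph{Perturbation Resilience.}
A \emph{metric $2$-perturbation} of $d$ is a function $d'$ with
$d/2\le d'\le d$ that satisfies the triangle inequality and, for the two
symmetric problems, is symmetric. An instance is \emph{$2$-perturbation
resilient} if one clustering $\C$ is the unique optimal clustering under
every metric $2$-perturbation, including $d$ itself. As in~\cite{CG},
uniqueness is over all optimal solutions and all ways of breaking ties,
while the optimal centers need not be unique.\footnote{One may instead
allow \emph{at most} $z$ outliers. Discarding further non-centers never
raises the cost, so the optimal values are the same, and resilience in
that sense implies resilience in ours. The theorems therefore hold under
both conventions.}

\paragraph{Notation.}
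We write $R^*$ for the optimal cost, $\C=\{C_1,\dots,C_k\}$ for the
optimal clustering and $Z$ for its set of outliers. We fix optimal
centers $S^*=\{c_1,\dots,c_k\}$ with $c_i\in C_i$. The theorems concern
radii $0\le R<R^*$, so we assume throughout that $R^*>0$. This forces
$k<n-z$. For a vector $y$ we write $y(A)=\sum_{u\in A}y_u$.

Let $B(S)=\{v\in V: d(S,v)\le 2R^*\}$. We call $S\subseteq V$ a
\emph{$2$-cover} if $|S|\le k$ and $|B(S)|\ge n-z$.

\subsection{Two useful lemmas}
Define
\[
d'(u,v)=f(d(u,v)),\qquad\text{where}\quad
f(t)=\max\bigl\{t/2,\ \min\{t,R^*\}\bigr\}.
\]
The function $f$ is nondecreasing, and it is constant on $[R^*,2R^*]$.

\begin{lemma}\label{lem:perturb}
The function $d'$ is a metric $2$-perturbation of $d$. Every solution of
cost at most $2R^*$ under $d$ is optimal under $d'$.
\end{lemma}
\begin{proof}
Both $d/2$ and $\min\{d,R^*\}$ satisfy the triangle inequality, hence so
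does their maximum $d'$. Clearly $d/2\le d'\le d$, and $d'$ is symmetric
if $d$ is. As $f$ is nondecreasing, a solution of cost $t$ under $d$ has
cost $f(t)$ under $d'$. So the optimum under $d'$ is $f(R^*)=f(2R^*)$.
\end{proof}

\begin{lemma}\label{lem:cover}
In a $2$-perturbation resilient instance, every $2$-cover $S$ has the
following properties:
\begin{enumerate}
\item[(i)] $B(S)$ contains no point of $Z$;
\item[(ii)] $S$ contains exactly one point $s_i$ of each cluster $C_i$;
\item[(iii)] $d(s_i,v)=d(S,v)$ for all $i$ and all $v\in C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose sets $S\subseteq T\subseteq W\subseteq B(S)$ with $|T|=k$ and
$|W|=n-z$. By Lemma~\ref{lem:perturb} the solution $(T,W)$ is optimal
under $d'$. Hence, for every such choice,
\begin{equation}\label{eq:star}
W=V\setminus Z,\quad\text{and every Voronoi partition of $(T,W)$ under
$d'$ equals $\C$.}
\end{equation}
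Since $|S|<n-z$, any given point of $B(S)$ can be included in $W$. This
proves~(i).

If $|S|=k$, then $T=S$. Since $f$ is nondecreasing, a Voronoi partition
of $(S,W)$ under $d$ is also one under $d'$, so it equals $\C$. This
gives (ii) and~(iii).

It remains to rule out $|S|<k$. By the optimality of $R^*$, some
$w\in W$ has $d(T,w)\ge R^*$, and in particular $w\notin T$. Now
$R^*\le d(T,w)\le d(S,w)\le 2R^*$, so $d'(T,w)=d'(S,w)$. A Voronoi
partition under $d'$ may therefore assign $w$ to some $s\in S$, and
by~\eqref{eq:star} the points $s$ and $w$ share a cluster of $\C$. But
if $|S|<k$ we can also choose $T\supseteq S\cup\{w\}$, and then
\eqref{eq:star} puts them in different clusters.
\end{proof}

\section{LP Integrality of $k$-Center and Asymmetric $k$-Center under
Perturbation Resilience}\label{sec:kc}

Here $z=0$. Given a radius $R\ge0$, let $N(v)=\{u\in V: d(u,v)\le R\}$
be the set of points that can serve $v$. In the relaxation, $y_u$ is the
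extent to which $u$ is a center and $x_{uv}$ is the extent to which $u$
serves $v$.
\begin{equation}\label{lp}\tag{\textbf{kc-LP}}
\boxed{\quad
\begin{aligned}
&y(V)\le k\\
&0\le x_{uv}\le y_u &&\forall u,v\in V\\
&\textstyle\sum_{u\in N(v)}x_{uv}\ge1 &&\forall v\in V
\end{aligned}\quad}
\end{equation}
For $R\ge R^*$, an optimal solution gives an integral feasible point.
The main theorem says that no smaller radius is feasible.

\begin{theorem}[Chekuri and Gupta~\cite{CG}]\label{thm:main}
On a $2$-perturbation resilient instance of $k$-center or asymmetric
$k$-center, \eqref{lp} has no feasible solution when $0\le R<R^*$.
\end{theorem}

\subsection{Properties of a $2$-perturbation resilient instance}

\begin{lemma}\label{lem:asym}
In an instance as in Theorem~\ref{thm:main}, let $d(p,c_i)\le R^*$. Then
\begin{enumerate}
\item[(a)] $p\in C_i$;
\item[(b)] if $d(q,c_j)\le R^*$ with $j\ne i$, then $d(p,v)\le d(q,v)$
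  for all $v\in C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in C_i$ we have $d(p,v)\le d(p,c_i)+d(c_i,v)\le2R^*$. So
replacing $c_i$ by $p$ in $S^*$ gives a $2$-cover. It meets $C_i$ by
Lemma~\ref{lem:cover}(ii), which proves~(a). Replacing $c_j$ by $q$ as
well gives another $2$-cover, and Lemma~\ref{lem:cover}(iii) proves~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $(x,y)$ be feasible for some $R\le R^*$, so that $y(N(v))\ge1$ for
every $v$. We show that $R=R^*$. By Lemma~\ref{lem:asym}(a) we have
$N(c_i)\subseteq C_i$, so the $k$ sets $N(c_i)$ are disjoint. Since
$y(V)\le k$, each has mass exactly $1$, and $y$ vanishes outside their
union.

For each $i$ pick any $p_i\in N(c_i)$ with $y_{p_i}>0$, and consider
$v\in C_i$. The set $N(c_i)\setminus\{p_i\}$ has mass less than $1$, so
$N(v)$ contains a point $q$ of positive mass outside this set. Either
$q=p_i$, or $q\in N(c_j)$ for some $j\neq i$ and Lemma~\ref{lem:asym}(b)
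applies. In both cases
\[
d(p_i,v)\le d(q,v)\le R.
\]
Thus the centers $p_1,\dots,p_k$ have cost at most $R$, and $R=R^*$.
\qed

\section{LP Integrality of $k$-Center with Outliers under Perturbation
Resilience}\label{sec:out}

Now $d$ is symmetric and $z$ is arbitrary. With $N(v)$ as before, the
relaxation asks for a total coverage of $n-z$.
\begin{equation}\label{lpo}\tag{\textbf{kco-LP}}
\boxed{\quad
\begin{aligned}
&y(V)\le k\\
&0\le x_{uv}\le y_u &&\forall u,v\in V\\
&x_{uv}=0 &&\forall v\in V,\ u\notin N(v)\\
&\textstyle\sum_{u\in V}x_{uv}\le1 &&\forall v\in V\\
&\textstyle\sum_{u,v\in V}x_{uv}\ge n-z
\end{aligned}\quad}
\end{equation}
Again there is an integral feasible point for every $R\ge R^*$.

\begin{theorem}[Chekuri and Gupta~\cite{CG}]\label{thm:out}
On a $2$-perturbation resilient instance of $k$-center with outliers,
\eqref{lpo} has no feasible solution when $0\le R<R^*$.
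\end{theorem}

\subsection{Properties of a $2$-perturbation resilient instance with
outliers}

\begin{lemma}\label{lem:out}
In an instance as in Theorem~\ref{thm:out}, let $m=\min_i|C_i|$. Then
\begin{enumerate}
\item[(a)] $d(p,q)>R^*$ whenever $p\in C_i$ and $q\notin C_i$;
\item[(b)] for each $u\in Z$, at most $m-1$ points lie within distance
  $R^*$ of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $d(p,q)\le R^*$. Then $q\in B(S^*)$, so $q\in C_j$ for some
$j\ne i$ by Lemma~\ref{lem:cover}(i). Replacing $c_i$ by $q$ in $S^*$
gives a set that misses $C_i$, and hence is not a $2$-cover. So some
$w\in C_i$ has $d(q,w)>2R^*$, and therefore $d(w,p)>R^*\ge d(q,p)$.
Every cluster has diameter at most $2R^*$, so replacing $c_i,c_j$ by
$w,q$ in $S^*$ gives a $2$-cover. It violates
Lemma~\ref{lem:cover}(iii) at the point $p$.

(b) By (a), all these points are outliers. If there were $m$ or more,
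replacing the center of a smallest cluster by $u$ would give a $2$-cover
that misses this cluster, contrary to Lemma~\ref{lem:cover}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:out}}
Let $(x,y)$ be feasible for some $R\le R^*$. The coverage
$\gamma_v=\sum_u x_{uv}$ of a point $v$ is at most $\min\{1,y(N(v))\}$.
Let $\delta_i=\max\{0,1-y(C_i)\}$ and $\delta=\sum_i\delta_i$. Since
$y(V)\le k$ and $y(C_i)\ge1-\delta_i$, we have $y(Z)\le\delta$.

For $v\in C_i$, Lemma~\ref{lem:out}(a) gives $N(v)\subseteq C_i$, so
$\gamma_v\le1-\delta_i$. For $v\in Z$ it gives $N(v)\subseteq Z$, and by
Lemma~\ref{lem:out}(b) each outlier lies in at most $m-1$ of these sets.
Hence
\[
n-z\ \le\ \sum_{v\in V}\gamma_v
\ \le\ \sum_{i=1}^k|C_i|(1-\delta_i)+(m-1)\,y(Z)
\ \le\ (n-z)-m\delta+(m-1)\delta .
\]
So $\delta=0$, which means that $y(Z)=0$ and $y(C_i)=1$ for all $i$. The
outliers then receive no coverage, and each of the other $n-z$ points
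must have $\gamma_v=1$.

Pick any $p_i\in C_i$ with $y_{p_i}>0$. For $v\in C_i$, the set
$N(v)\subseteq C_i$ carries all the mass of $C_i$, so it contains $p_i$.
Thus $(\{p_1,\dots,p_k\},V\setminus Z)$ has cost at most $R$, and
$R=R^*$. \qed

\begin{remark}
Both proofs allow $R=R^*$, and in both $p_i$ is an arbitrary point of
the support of $y$ in $C_i$. Drawing each $p_i$ according to $y$ shows
that at radius $R^*$ every feasible $y$ is a convex combination of
indicator vectors of optimal sets of centers.
\end{remark}

\begin{remark}
Lemma~\ref{lem:cover} allows asymmetry and outliers together, but LP
integrality does not, which is why there are two theorems. Let $V$
consist of $c_1,c_2$ and the four vertices and six edges of $K_4$, with
$k=2$ and $z=4$. Put $d(c_1,e)=1$ for $e\in\{12,23,34\}$ and
$d(c_2,e)=1$ for $e\in\{13,14,24\}$, and put $d(u,e)=1/2$ when $u$ is an
endpoint of $e$. Call these arcs short, and give all other ordered pairs
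of distinct points distance $3$. The triangle inequality holds because
no two short arcs are consecutive.

Under any $2$-perturbation the optimum is at most $1$, so an optimal
solution uses only short arcs. Along short arcs $\{c_1,c_2\}$ serves
$8=n-z$ points, centers included, each in a unique way. Every other pair
serves at most $7$. So the instance is $2$-perturbation resilient with
$R^*=1$. Yet mass $1/2$ on each vertex of $K_4$ gives coverage
$6+4\cdot\frac12=8$ at radius $1/2$.
\end{remark}

\end{document}
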